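\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\et}{\text{\'et}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\codim}{codim}
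\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Derived categories and decompositions of the diagonal]{Derived categories and integral decompositions of the diagonal in dimensions three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Orlov's conjecture on Chow motives with integer coefficients for rationally connected
threefolds, and show that the existence of an integral decomposition of the diagonal is a derived
invariant of all threefolds. For a rationally connected fourfold with $b_3 = 0$ whose derived category
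decomposes into pieces of dimension at most two, we show that the Brauer group is the only obstruction
to an integral decomposition of the diagonal. It follows that Gushel--Mukai fourfolds with an
associated K3 surface have universally trivial $\CH_0$, and that a fourfold with a full exceptional
collection has an integral motive of Lefschetz type exactly when its Brauer group vanishes.
\end{abstract}

\maketitle

\section{Introduction}
\label{section-intro}

This paper compares two approaches to the rationality problem, one based on semiorthogonal
decompositions of the derived category and the other on decompositions of the diagonal in the integral
Chow group. Our purpose is to show that in dimensions three and four the first controls the second,
under explicit topological hypotheses.

\subsection{Background}

Let $X$ be a smooth projective complex variety of dimension $n$. Following Bernardara and
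Bolognesi~\cite{BB}, we call $X$ \emph{categorically representable in codimension~$2$} if $\Db(X)$ has a
semiorthogonal decomposition each of whose components is admissible in the derived category of a smooth
projective variety of dimension at most $n-2$. This condition was proposed as a categorical counterpart
of rationality, see~\cite{BB, Kuz16}.

On the side of cycles, $X$ has \emph{universally trivial} $\CH_0$ if the group $A_0(X_k)$ of
zero-cycles of degree~$0$ vanishes for all field extensions $k/\bC$. Equivalently~\cite{ACTP}, there is an
\emph{integral decomposition of the diagonal}
\begin{equation}
\label{eq-decomposition}
\Delta_X = X \times x_0 + \Gamma \quad \text{in } \CH^n(X \times X),
\end{equation}
with $\Gamma$ supported on $D \times X$ for a proper closed subset $D \subset X$. Stably rational
varieties have this property, and since the work of Voisin~\cite{Voi15} its failure has been a principal
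tool for proving stable irrationality. The relation between the two conditions is the theme of the
survey~\cite{AB}. We address the following two questions.

\begin{question}
\label{question-main}
Let $X$ be rationally connected.
\begin{enumerate}
\item Does $\Db(X)$ determine the integral Chow motive $\fh(X)$, or at least whether $X$ has universally
trivial $\CH_0$?
\item If $X$ is categorically representable in codimension $2$, does it have universally
trivial~$\CH_0$?
\end{enumerate}
\end{question}

The first is an integral form of Orlov's conjecture~\cite{Orl} that derived equivalent varieties have
isomorphic Chow motives with rational coefficients. Results with rational coefficients, such as those
for K3 surfaces~\cite{Huy} and cubic fourfolds~\cite{FV}, do not bear on
Question~\ref{question-main}, because the groups $A_0(X_k)$ of a rationally connected variety are torsion.

The closest integral results concern varieties with a full exceptional collection. The motive of such a
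variety is of Lefschetz type after inverting $(2n)!$ by Bernardara and Tabuada~\cite{BT}. It is of
Lefschetz type over $\bZ$ if $n = 2$ by Vial~\cite{Vial}, and if $n = 3$ by Gorchinskiy~\cite{Gor}.
In the other direction, Lin, Zhang, and Zhang~\cite{LZZ} recently found unirational fourfolds with a full
exceptional collection and Brauer group $\bZ/2$, so in dimension $4$ the second question requires a
hypothesis on torsion. Moreover, the preprint~\cite{OAI} gives irrational cubic fourfolds which are
categorically representable in codimension~$2$. In view of these examples, one would like to know what
categorical representability does imply.

\subsection{Threefolds}

In dimension $3$ both questions have a positive answer. If $X$ is a rationally connected threefold of
Picard number $r$, then
\begin{equation}
\label{eq-motive}
\fh(X) \cong \one \oplus \bL^{\oplus r} \oplus \fn(X) \oplus (\bL^2)^{\oplus r} \oplus \bL^3,
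\end{equation}
where $\bL$ is the Lefschetz motive and $\fn(X)$ is defined in~\S\ref{subsection-threefolds}. By a
\emph{Kuznetsov component} of a variety we mean the orthogonal to any exceptional collection, possibly
empty, in its derived category.

\begin{theorem}[{Theorem~\ref{theorem-threefolds}}]
\label{intro-threefolds}
Let $X$ and $Y$ be rationally connected threefolds. If they have equivalent Kuznetsov components, then
$\fn(X) \cong \fn(Y)$. If they are derived equivalent, then $\fh(X) \cong \fh(Y)$. Both are isomorphisms
of Chow motives with integer coefficients.
\end{theorem}

\begin{theorem}[{Corollaries~\ref{corollary-representable} and~\ref{corollary-invariance}}]
\label{intro-threefolds-diagonal}
A rationally connected threefold which is categorically representable in codimension $2$ has universally
trivial $\CH_0$. Furthermore, universal triviality of $\CH_0$ is a derived invariant of arbitrary smooth
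projective threefolds.
\end{theorem}

\subsection{Fourfolds}

For fourfolds with $b_3 = 0$, the obstruction found in~\cite{LZZ} turns out to be the only one.

\begin{theorem}[{Corollaries~\ref{corollary-representable} and~\ref{corollary-transfer}}]
\label{intro-fourfolds}
Let $X$ be a rationally connected fourfold with $b_3(X) = 0$.
\begin{enumerate}
\item If $X$ is categorically representable in codimension $2$, then it has universally trivial $\CH_0$
if and only if $\Br(X) = 0$.
\item If $\Br(X) = 0$ and a Kuznetsov component of $X$ is admissible in the derived category of a
fourfold with universally trivial $\CH_0$, then $X$ has universally trivial $\CH_0$.
\end{enumerate}
\end{theorem}

In particular, for Fano fourfolds with $H^3(X,\bZ) = 0$, such as cubic and Gushel--Mukai fourfolds, the
existence of an integral decomposition of the diagonal depends only on the Kuznetsov component.

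We point out the limits of these results. Our proof uses the hypothesis $b_3(X) = 0$, and we do not know
whether it can be removed. Also, the conclusions concern Chow groups and motives; we do not prove that
any variety is rational or stably rational.

\subsection{The role of odd cohomology}

A semiorthogonal decomposition gives an identity in the Grothendieck group $K(X \times X)$, and we
need to take its leading term. There are two difficulties. First, Fourier--Mukai kernels have components
of too small codimension. We show that these are sums of exterior products, and can be discarded. With
rational coefficients, discarding such components is the strategy of~\cite{Huy, FV}.

Second, the leading term lies in a graded piece $\gr^n K(X \times X)$, which is only a quotient of the
Chow group. The comparison of Chow groups with graded K-theory also underlies the results on exceptional
collections quoted above. In general one knows only that the kernel is killed by~$(n-1)!$, which loses
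exactly the $2$-torsion responsible for many examples of stable irrationality. The main technical point
of the paper is that nothing is lost.

\begin{proposition}[{Proposition~\ref{proposition-injective}}]
Let $X$ be a rationally connected variety of dimension $n$, where either $n = 3$, or $n = 4$ and
$H^3(X,\bZ) = 0$. Then $\CH^p(X \times X) \cong \gr^p K(X \times X)$ for all $p \le n$.
\end{proposition}

The kernel comes from the motivic cohomology groups $H^3(-,\bZ(2))$ and $H^5(-,\bZ(3))$. We show that,
up to divisible elements, these are detected by singular cohomology in degrees $3$ and $5$. For the
first group this goes back to Colliot-Th\'el\`ene and Raskind~\cite{CTR}. For the second we combine the
norm residue theorem with the method of Bloch and Srinivas~\cite{BS}.

\subsection{Applications}

A Gushel--Mukai fourfold $X$ has a Kuznetsov component $\cK(X)$ which is a K3 category~\cite{KP}.

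\begin{theorem}[{Theorem~\ref{theorem-K3} and Corollary~\ref{corollary-GM}}]
Let $X$ be a Gushel--Mukai fourfold such that $\cK(X) \simeq \Db(S)$ for a K3 surface $S$. Then $X$ has
universally trivial $\CH_0$, and $\CH_1(X)_{\mathrm{hom}} \cong A_0(S)$. This applies to every
Gushel--Mukai fourfold with a Hodge-theoretically associated K3 surface.
\end{theorem}

For cubic fourfolds, the analogous triviality of $\CH_0$ is contained in a theorem of
Voisin~\cite{Voi17}, whose proof uses the geometry of cubics. Our argument applies to any Fano fourfold
with~$H^3(X,\bZ) = 0$.

We also determine exactly how far Gorchinskiy's theorem extends to dimension $4$.

\begin{theorem}[{Theorem~\ref{theorem-exceptional}}]
Let $X$ be a fourfold with a full exceptional collection. Then the integral Chow motive of $X$ is of
Lefschetz type if and only if $\Br(X) = 0$.
\end{theorem}

\subsection{Conventions}

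Varieties are smooth, projective, and connected over $\bC$; subvarieties may be singular. We write
$H^i(X)$ for singular cohomology with integer coefficients, and $K(X)$ for the Grothendieck group.
Chow groups and motives have integer coefficients, and a subscript~$\Lambda$ denotes extension of
scalars to a subring $\Lambda \subset \bQ$. A motive is \emph{of Lefschetz type} if it is a finite sum of
powers of $\bL$. Components of semiorthogonal decompositions carry their natural dg enhancements, and
functors between them are understood to be dg functors, so that they are induced by Fourier--Mukai
kernels.

\subsection{Organization of the paper}

In~\S\ref{section-preliminaries} we state the results on K-theory and cycles that we use.
In~\S\ref{section-products} we show that cycles of small codimension on certain products are
decomposable. In~\S\ref{section-leading} we explain how to pass from identities in K-theory to identities
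in the Chow group. The main theorems are proved in~\S\ref{section-main}, and the applications
in~\S\ref{section-applications}.

\section{Preliminaries}
\label{section-preliminaries}

This section fixes notation and records the known results on which the proofs rely.

\subsection{The filtration on K-theory}

Let $F^pK(W)$ be the filtration by codimension of support. It is multiplicative and preserved by
pullback, and pushforward shifts it by the relative dimension. There are surjections
\begin{equation*}
\rho^p \colon \CH^p(W) \to \gr^pK(W), \qquad [V] \mapsto [\cO_V],
\end{equation*}
compatible with products, pullbacks, and pushforwards, and the kernel of $\rho^p$ is killed by $(p-1)!$;
see~\cite[Examples 15.1.5 and 15.3.6]{Ful}. In particular, $\rho^p$ is bijective for $p \le 2$.

Classes $\phi \in K(X \times Z)$ and $\psi \in K(Z \times Y)$ are composed as correspondences. If
$\phi \in F^p$ and $\psi \in F^q$, then $\psi \circ \phi \in F^{p+q-\dim Z}$, and the maps $\rho$ respect
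composition.

The kernel of $\rho^p$ is computed by the Brown--Gersten--Quillen spectral sequence~\cite[\S7.5]{Qui},
which is contravariant for flat morphisms. It has $E_2^{p,-p} = \CH^p(W)$ and
$E_\infty^{p,-p} = \gr^pK(W)$, with $\rho^p$ the natural quotient map. The differentials which arrive at
this position are
\begin{equation}
\label{eq-differentials}
d_{p-j} \colon E_{p-j}^{j,-j-1} \to E_{p-j}^{p,-p}, \qquad 0 \le j \le p-2,
\end{equation}
and their images are killed by $(p-1)!$. Their sources are subquotients of the motivic cohomology groups
\begin{equation*}
B^j(W) := E_2^{j,-j-1} \cong \CH^{j+1}(W,1) \cong H^{2j+1}_{\cM}(W,\bZ(j+1)).
\end{equation*}
Note that $B^0(W) = \bC^*$.

\subsection{Motivic cohomology and zero-cycles}

We use the norm residue theorem~\cite{Voe} in the following form; see also~\cite{Kahn}. We fix roots of
unity, and identify \'etale and singular cohomology with finite coefficients.

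\begin{theorem}
\label{theorem-BL}
Let $W$ be a variety and $q \geq 0$.
\begin{enumerate}
\item \label{BL-finite}
The map $H^i_{\cM}(W,\bZ/m(q)) \to H^i(W,\bZ/m)$ is bijective for $i \le q$ and injective for $i = q+1$.
\item \label{BL-integral}
The map $H^i_{\cM}(W,\bZ(q)) \to H^i_{\et}(W,\bZ(q))$ is bijective for $i \le q+1$, and there is an exact
sequence
\begin{equation*}
0 \to H^{q+2}_{\cM}(W,\bZ(q)) \to H^{q+2}_{\et}(W,\bZ(q)) \to H^{q+1}_{\nr}(W,\bQ/\bZ).
\end{equation*}
\end{enumerate}
\end{theorem}

The next statements come from the method of Bloch and Srinivas. See~\cite{BS} and
\cite[Theorem~3.1]{Voi14}, and see~\cite[\S3]{CTV} for unramified cohomology.

\begin{theorem}
\label{theorem-BS}
Let $X$ and $Z$ be varieties.
\begin{enumerate}
\item \label{BS-spread}
If $\gamma \in \CH^p(X \times Z)$ restricts to zero on $X \times z$ for all $z \in Z(\bC)$, then a
positive multiple of $\gamma$ is supported on $X \times D$ for a proper closed subset $D \subset Z$.
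\item \label{BS-trivial}
If $\CH_0(X) = \bZ$, then for $i > 0$ we have $H^i(X,\cO_X) = 0$, and $H^i_{\nr}(X,\bQ/\bZ)$ is killed by a
positive integer. Moreover, the Abel--Jacobi map from $\CH^2(X)_{\mathrm{hom}}$ to the intermediate
Jacobian $J^3(X)$ is bijective.
\end{enumerate}
\end{theorem}

We will use only the following consequences of rational connectedness.

\begin{definition}
A variety $X$ satisfies $(*)$ if $\CH_0(X) = \bZ$ and $H_1(X,\bZ) = 0$. It satisfies~$(*_3)$ if in
addition $\dim X = 3$, and $(*_4)$ if in addition $\dim X = 4$ and $H^3(X) = 0$.
\end{definition}

Rationally connected varieties satisfy $(*)$. If $X$ satisfies $(*)$, then $\Pic(X) = H^2(X)$ is free,
$\Br(X)$ is the torsion subgroup of $H^3(X)$, and $\Pic(X \times Z) = \Pic(X) \oplus \Pic(Z)$ for every
variety~$Z$. If moreover $H^3(X) = 0$, then $\CH^2(X) \to H^4(X)$ is injective by
Theorem~\ref{theorem-BS}\eqref{BS-trivial}. Finally, a variety with universally trivial $\CH_0$
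satisfies $(*)$ and has trivial Brauer group, as one sees by letting~\eqref{eq-decomposition} act on
unramified cohomology~\cite{ACTP}.

\subsection{Semiorthogonal decompositions}

Derived categories enter through the following notion.

\begin{definition}
A variety $X$ is \emph{K-dominated over $\Lambda$} by varieties $Z_1,\dots,Z_t$ if there are classes
$\phi_s \in K(X \times Z_s)_\Lambda$ and $\psi_s \in K(Z_s \times X)_\Lambda$ such that
\begin{equation*}
[\cO_{\Delta_X}] = \sum_s \psi_s \circ \phi_s \quad \text{in } K(X \times X)_\Lambda .
\end{equation*}
\end{definition}

We may always replace $Z_s$ by $Z_s \times \bP^e$, since the identity functor of $\Db(Z_s)$ factors
through the derived category of the product.

\begin{lemma}
\label{lemma-sod}
Let $\Db(X) = \langle \cA_1,\dots,\cA_t \rangle$ be a semiorthogonal decomposition.
\begin{enumerate}
\item \label{sod-untwisted}
If each $\cA_s$ is admissible in $\Db(Z_s)$, then $X$ is K-dominated over $\bZ$ by the $Z_s$.
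\item \label{sod-twisted}
If each $\cA_s$ is admissible in $\Db(Z_s,\alpha_s)$, where $Z_s$ is a surface and
$\alpha_s \in \Br(Z_s)$ is killed by $m$, then $X$ is K-dominated over $\bZ[1/m]$ by the $Z_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\cite[Theorem 7.1]{Kuz11}, we have $[\cO_{\Delta_X}] = \sum [P_s]$, where $P_s$ is the kernel of the
projection onto $\cA_s$. This projection is a composition $\Psi \circ \Phi$ of dg functors to and from the
(twisted) derived category of $Z_s$, which proves~\eqref{sod-untwisted}.

For~\eqref{sod-twisted}, choose a reflexive $\alpha_s$-twisted sheaf $V$ whose rank is the index of
$\alpha_s$ at the generic point. It is locally free because $Z_s$ is a surface, and its rank divides a
power of $m$. As $F^1K(Z_s)$ is nilpotent, $[V \otimes V^\vee]$ has an inverse $c \in K(Z_s)[1/m]$.
Take for $\psi_s$ the class of the kernel of $\Psi(- \otimes V)$, and for $\phi_s$ the class of the kernel of
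$\Phi(-) \otimes V^\vee$ multiplied by the pullback of $c$. Then $\psi_s \circ \phi_s = [P_s]$.
\end{proof}

\section{Cycles of small codimension on products}
\label{section-products}

Call a class in $\CH^*(X \times Z)$ or $K(X \times Z)$ \emph{decomposable} if it is a sum of exterior
products of classes on $X$ and $Z$. We write $\Dec \subset K(X \times Z)$ for the subgroup of such classes.
A composition of correspondences is decomposable as soon as one of the factors is. Since the maps $\rho^i$
are surjective,
\begin{equation}
\label{eq-dec}
K(X \times Z) = \Dec + F^p \quad \text{if $\CH^i(X \times Z)$ is decomposable for all $i < p$.}
\end{equation}
In this section we find situations in which~\eqref{eq-dec} applies. If $X$ satisfies $(*)$, it always
applies with~$p = 2$.

Fix base points $x_0 \in X$ and $z_0 \in Z$. A class on $X \times Z$ is \emph{reduced} if its restrictions
to $X \times z_0$ and $x_0 \times Z$ vanish. In any of our cohomology theories, a class becomes reduced after
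subtracting pullbacks from the factors.

\begin{lemma}
\label{lemma-codim2}
Let $X$ satisfy $(*)$. Assume that either $H^3(X) = 0$, or $Z$ satisfies $(*)$. Then every class in
$\CH^2(X \times Z)$ is decomposable.
\end{lemma}

\begin{proof}
We begin with the topology. The reduced integral cochain complex of $X$ is quasi-isomorphic to
$H^2(X)[-2] \oplus C$, where $C$ is a complex of free abelian groups in degrees $\ge 2$, and in degrees
$\ge 3$ if $H^3(X) = 0$. That of $Z$ is quasi-isomorphic to a complex of free abelian groups in degrees
$\ge 1$, and in degrees $\ge 2$ if $Z$ satisfies $(*)$. Hence under either assumption, and for all~$m$:
\begin{enumerate}
\item[(a)] $H^2(X) \otimes H^2(Z,\bZ/m) \to H^4(X \times Z,\bZ/m)$ is injective;
\item[(b)] the reduced part of $H^3(X \times Z,\bZ/m)$ is $H^2(X) \otimes H^1(Z,\bZ/m)$.
\end{enumerate}

Let $\gamma \in \CH^2(X \times Z)$; we may assume it is reduced. Then $\gamma$ vanishes on every fiber
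$X \times z$. Indeed, in the first case this restriction is homologically trivial and $\CH^2(X)$ injects
into $H^4(X)$, and in the second case $z$ is rationally equivalent to $z_0$. By
Theorem~\ref{theorem-BS}\eqref{BS-spread}, some multiple $m\gamma$ is a combination of subvarieties $V$
whose images $T \subset Z$ are proper subvarieties. If $\widetilde{T} \to T$ is a resolution, then $[V]$ is
the pushforward of a cycle of codimension at most $1$ on $X \times \widetilde{T}$, so it is decomposable.
Since $m\gamma$ is reduced, we get
\begin{equation*}
m\gamma = \sum_i L_i \times M_i,
\end{equation*}
where the $L_i$ form a basis of $\Pic(X)$ and $M_i \in \Pic(Z)$. By (a), the class of each $M_i$ in
$H^2(Z,\bZ/m)$ vanishes, so $M_i$ is divisible by $m$ by the Kummer sequence. After subtracting a reduced
decomposable class from $\gamma$, we may thus assume $m\gamma = 0$.

Now $\gamma = \beta(w)$, where $w \in H^3_{\cM}(X \times Z,\bZ/m(2))$ and $\beta$ is the Bockstein map. As
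$\beta$ commutes with pullback, we may take $w$ reduced. By (b) and
Theorem~\ref{theorem-BL}\eqref{BL-finite}, we have $w = \sum L_i \times u_i$ with
$u_i \in H^1_{\cM}(Z,\bZ/m(1))$. Therefore $\gamma = \sum L_i \times \beta(u_i)$.
\end{proof}

A decomposition of the diagonal of the second factor improves the range by one.

\begin{lemma}
\label{lemma-range}
Let $X$ satisfy $(*_n)$, where $n \in \{3,4\}$, and let $Z$ be any variety. Then
$K(X \times Z) = \Dec + F^{n-1}$. If $Z$ has universally trivial $\CH_0$, then
$K(X \times Z) = \Dec + F^n$.
\end{lemma}

\begin{proof}
For $i \le n-2$, the group $\CH^i$ of the product of $X$ with any variety is decomposable; for $i = 2$
this is Lemma~\ref{lemma-codim2}. By~\eqref{eq-dec}, this gives the first claim, and for the second it
remains to treat $\gamma \in \CH^{n-1}(X \times Z)$.

Transposing~\eqref{eq-decomposition}, write $\Delta_Z = z_0 \times Z + \sum c_l\Gamma_l$, where each
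$\Gamma_l$ is a subvariety whose second projection $T_l$ is a proper subvariety of $Z$. Let
$f_l \colon \widetilde{T}_l \to Z$ be a resolution of $T_l$ followed by the inclusion. As $\Gamma_l$
dominates $T_l$, it is the birational image of a subvariety
$\widetilde{\Gamma}_l \subset Z \times \widetilde{T}_l$. Then
\begin{equation*}
\gamma = \Delta_Z \circ \gamma
= (\gamma|_{X \times z_0}) \times Z
+ \sum_l c_l\, (\id \times f_l)_*(\widetilde{\Gamma}_l \circ \gamma).
\end{equation*}
The cycle $\widetilde{\Gamma}_l \circ \gamma$ on $X \times \widetilde{T}_l$ has codimension
$n - 1 - \codim T_l \le n-2$. So it is decomposable, and hence so is $\gamma$.
\end{proof}

\section{Leading terms in K-theory}
\label{section-leading}

The aim of this section is Proposition~\ref{proposition-leading}, which turns a factorization of
$[\cO_{\Delta_X}]$ into a factorization of the cycle $\Delta_X$, modulo decomposable classes on both sides.

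\subsection{Chow groups and graded K-theory}

For a variety $W$, the \'etale cycle maps combine to a homomorphism
\begin{equation*}
\cl \colon B^j(W) \to \varprojlim_m H^{2j+1}(W,\bZ/m) = H^{2j+1}(W) \otimes \widehat{\bZ},
\end{equation*}
which commutes with pullback.

\begin{lemma}
\label{lemma-divisible}
Assume $\CH_0(W) = \bZ$ and $j \in \{1,2\}$. If $u \in B^j(W)$ and $\cl(u) = 0$, then $u$ is divisible in
$B^j(W)$ by every positive integer.
\end{lemma}

\begin{proof}
Put $B_{\et} = H^{2j+1}_{\et}(W,\bZ(j+1))$. By Theorem~\ref{theorem-BL}\eqref{BL-integral}, the map
$B^j(W) \to B_{\et}$ is bijective for $j = 1$, while for $j = 2$ it is injective and its cokernel embeds
in $H^4_{\nr}(W,\bQ/\bZ)$. By Theorem~\ref{theorem-BS}\eqref{BS-trivial}, in both cases there is $N > 0$
with
\begin{equation*}
N B_{\et} \subset B^j(W) \subset B_{\et}.
\end{equation*}
For any $m$, the coefficient sequence embeds $B_{\et}/mN$ in $H^{2j+1}(W,\bZ/mN)$. So $\cl(u) = 0$ implies
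$u \in mNB_{\et} \subset mB^j(W)$.
\end{proof}

\begin{proposition}
\label{proposition-injective}
Let $X$ satisfy $(*_n)$, where $n \in \{3,4\}$. Then the map
$\rho^p \colon \CH^p(X \times X) \to \gr^pK(X \times X)$ is bijective for all $p \le n$.
\end{proposition}

\begin{proof}
Let $W = X \times X$, and note that $\CH_0(W) = \bZ$. We must show that the
differentials~\eqref{eq-differentials} vanish for $p \le n$.

By assumption, $X$ has no odd cohomology in degrees less than $2n-3$, and no torsion in degrees less
than $n$. The K\"unneth formula therefore shows that $W$ has no odd cohomology in degrees less than
$2n-3$, and that
\begin{equation}
\label{eq-kunneth}
H^{2n-3}(W) = \pr_1^*H^{2n-3}(X) \oplus \pr_2^*H^{2n-3}(X).
\end{equation}

First let $j \le n-3$. Then $B^j(W)$ is divisible: for $j = 0$ it is $\bC^*$, and for $j = 1$, $n = 4$
Lemma~\ref{lemma-divisible} applies to all its elements. If the earlier differentials from the position
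$(j,-j-1)$ vanish, then the source of the next one is a quotient of $B^j(W)$. Its image is thus both
divisible and of finite exponent, so it is zero. By induction, all differentials from this position
vanish.

The only remaining case is $d_2 \colon B^{n-2}(W) \to \CH^n(W)$. Write an element of the source as
\begin{equation*}
u = u_0 + \pr_1^*u_1 + \pr_2^*u_2,
\end{equation*}
where $u_0$ is reduced and $u_1,u_2 \in B^{n-2}(X)$. The class $\cl(u_0)$ is reduced, so it vanishes
by~\eqref{eq-kunneth}. By Lemma~\ref{lemma-divisible}, $u_0$ is divisible by $(n-1)!$, hence
$d_2u_0 = 0$. Since the projections are flat, $d_2\pr_i^*u_i = \pr_i^*d_2u_i$. Finally, $d_2u_i$ is a
torsion element of $\CH^n(X) = \bZ$, so it is zero.
\end{proof}

\subsection{Decomposable classes}

A decomposable class could lie deep in the filtration because of cancellation among its terms. We now
show that its leading term is nevertheless a decomposable cycle. Let $G^p \subset K(X \times X)$ be the
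subgroup generated by exterior products of elements of $F^aK(X)$ and $F^bK(X)$ with $a, b \geq 0$ and
$a + b = p$. Thus $G^0 = \Dec$ and $G^{p+1} \subset G^p \subset F^p$.

\begin{lemma}
\label{lemma-strict}
For any variety $X$ we have $\Dec \cap F^2 = G^2$. If $X$ satisfies $(*_n)$, then $\Dec \cap F^n = G^n$.
\end{lemma}

\begin{proof}
It suffices to show that $G^p/G^{p+1} \to \gr^pK(X \times X)$ is injective for $p < 2$, respectively
$p < n$. The source is a quotient of $\bigoplus_{a+b=p}\CH^a(X) \otimes \CH^b(X)$, and the target is
$\CH^p(X \times X)$; for $p = 3$ this uses Proposition~\ref{proposition-injective}. So it is enough that
the exterior product
\begin{equation*}
\bigoplus_{a+b=p}\CH^a(X) \otimes \CH^b(X) \to \CH^p(X \times X)
\end{equation*}
be injective. Restriction to $X \times x_0$ and $x_0 \times X$ detects the summands with $ab = 0$ and kills
the others, which settles $p < 2$. The other summands have $(a,b) = (1,1)$, or $n = 4$ and
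$(a,b) = (1,2), (2,1)$. They inject into distinct K\"unneth summands of $H^{2p}(X \times X)$, because
$\CH^1(X) = H^2(X)$ is free and, for $n = 4$, $\CH^2(X)$ injects into $H^4(X)$.
\end{proof}

\begin{proposition}
\label{proposition-leading}
Let $X$ satisfy $(*_n)$. Let $\phi_s \in F^{p_s}K(X \times Z_s)_\Lambda$ and
$\psi_s \in F^{q_s}K(Z_s \times X)_\Lambda$ be finitely many classes with $p_s + q_s = n + \dim Z_s$. Choose
cycles $a_s$ and $b_s$, of codimensions $p_s$ and~$q_s$, which $\rho$ maps to the classes of $\phi_s$ and
$\psi_s$. If $[\cO_{\Delta_X}] - \sum \psi_s \circ \phi_s$ is decomposable, then so is
\begin{equation*}
\Delta_X - \sum_s b_s \circ a_s \in \CH^n(X \times X)_\Lambda .
\end{equation*}
\end{proposition}

\begin{proof}
As $\Lambda$ is flat over $\bZ$, the previous results hold with coefficients in $\Lambda$. The class
$[\cO_{\Delta_X}] - \sum \psi_s \circ \phi_s$ lies in $F^n$, hence in $G^n$ by Lemma~\ref{lemma-strict}. Its
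image in $\gr^n$ is therefore the image of a decomposable cycle. It is also the image of
$\Delta_X - \sum b_s \circ a_s$. By Proposition~\ref{proposition-injective}, these two cycles are equal.
\end{proof}

\section{Proofs of the main theorems}
\label{section-main}

In this section we combine the results of~\S\ref{section-products} and~\S\ref{section-leading}. We
repeatedly use that an exterior product acts on cycles, over any extension field, by
$(u \times v)_*z = \deg(z \cdot u)\,v$. In particular, decomposable correspondences kill zero-cycles of
degree $0$, and over $\bC$ they kill all homologically trivial cycles.

\subsection{A criterion for a decomposition of the diagonal}

\begin{theorem}
\label{theorem-criterion}
Let $X$ satisfy $(*_n)$, where $n \in \{3,4\}$. Assume $X$ is K-dominated over $\Lambda$ by varieties
$Z_s$, each of which either has dimension $n-2$, or has dimension $n$ and universally trivial $\CH_0$. Then
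$\fh(X)_\Lambda$ is a direct summand of the sum of a motive of Lefschetz type and
\begin{equation*}
\bigoplus_{\dim Z_s = n-2} \fh(Z_s)_\Lambda \otimes \bL
\ \oplus \bigoplus_{\dim Z_s = n} \fh(Z_s)_\Lambda .
\end{equation*}
Moreover, $A_0(X_k)_\Lambda = 0$ for every field extension $k/\bC$.
\end{theorem}

\begin{proof}
Write $[\cO_{\Delta_X}] = \sum \psi_s \circ \phi_s$. Set $p_s = n-1$ if $\dim Z_s = n-2$, and $p_s = n$ if
$\dim Z_s = n$. By Lemma~\ref{lemma-range} and its transpose, we can move $\phi_s$ and $\psi_s$ into
$F^{p_s}$ by subtracting decomposable classes. This changes $\sum \psi_s \circ \phi_s$ by a decomposable
class. Since $2p_s = n + \dim Z_s$, Proposition~\ref{proposition-leading} gives
\begin{equation}
\label{eq-factorization}
\Delta_X = \sum_s b_s \circ a_s + \theta,
\end{equation}
where $a_s$ and $b_s$ have codimension $p_s$ and $\theta$ is decomposable. This factors the identity of
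$\fh(X)_\Lambda$ through the stated sum.

Let $z \in A_0(X_k)_\Lambda$. If $\dim Z_s = n-2$, then $a_{s*}z$ has codimension $n-1$, so it vanishes. If
$\dim Z_s = n$, then $a_{s*}z$ lies in $A_0((Z_s)_k)_\Lambda = 0$. As also $\theta_*z = 0$, we get $z = 0$
from~\eqref{eq-factorization}.
\end{proof}

\begin{corollary}
\label{corollary-transfer}
Let $X$ satisfy $(*_n)$. Assume $\Db(X)$ has a semiorthogonal decomposition in which each component is
admissible in $\Db(Z)$, for a variety $Z$ which either has dimension at most $n-2$, or has dimension at
most $n$ and universally trivial $\CH_0$. Then $X$ has universally trivial $\CH_0$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lemma-sod}\eqref{sod-untwisted}, multiply each $Z$ by a projective space of the
appropriate dimension, and use Theorem~\ref{theorem-criterion}.
\end{proof}

\begin{corollary}
\label{corollary-representable}
Let $X$ be rationally connected and categorically representable in codimension~$2$. If $\dim X = 3$, then
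$X$ has universally trivial $\CH_0$. If $\dim X = 4$ and $b_3(X) = 0$, then $X$ has universally trivial
$\CH_0$ if and only if $\Br(X) = 0$.
\end{corollary}

\begin{proof}
In the second case $\Br(X) = H^3(X)$, and its vanishing is necessary for universal triviality of $\CH_0$.
The rest is a special case of Corollary~\ref{corollary-transfer}.
\end{proof}

\subsection{Motives of threefolds}
\label{subsection-threefolds}

Let $X$ be a rationally connected threefold, and let $L_1,\dots,L_r$ be a basis of $\Pic(X) = H^2(X)$.
Every class in $H^4(X)$ is a Hodge class, and hence is algebraic by Voisin's theorem for uniruled
threefolds~\cite{Voi06}. By Poincar\'e duality there are $C_j \in \CH^2(X)$ with
$\deg(L_i \cdot C_j) = \delta_{ij}$. The cycles $X \times x_0$, $x_0 \times X$, $L_i \times C_i$, and
$C_i \times L_i$ are mutually orthogonal projectors. Thus
\begin{equation*}
\pi_X = \Delta_X - X \times x_0 - x_0 \times X - \sum_i (L_i \times C_i + C_i \times L_i)
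\end{equation*}
is a projector, and~\eqref{eq-motive} holds with $\fn(X) = (X,\pi_X)$.

The correspondence $\pi_X$ is symmetric and kills $\CH^0(X)$ and $\CH^1(X)$. An exterior product of
codimension $3$ has a factor of codimension at most $1$. Hence
\begin{equation}
\label{eq-kill}
\pi_X \circ \theta \circ \pi_X = 0 \quad \text{for every decomposable } \theta \in \CH^3(X \times X).
\end{equation}

\begin{theorem}
\label{theorem-threefolds}
Let $X$ and $Y$ be rationally connected threefolds with equivalent Kuznetsov components. Then
$\fn(X) \cong \fn(Y)$, and $A_0(X_k) \cong A_0(Y_k)$ for every field extension $k/\bC$. If
$\Db(X) \simeq \Db(Y)$, then $\fh(X) \cong \fh(Y)$.
\end{theorem}

\begin{proof}
Composing the equivalence and its inverse with projections and inclusions gives classes
$\phi \in K(X \times Y)$ and $\psi \in K(Y \times X)$. The projection onto the subcategory generated by an
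exceptional object has an exterior product as its kernel, so
\begin{equation*}
\psi \circ \phi \equiv [\cO_{\Delta_X}]
\quad \text{and} \quad
\phi \circ \psi \equiv [\cO_{\Delta_Y}]
\end{equation*}
modulo decomposable classes. By Lemma~\ref{lemma-codim2} and~\eqref{eq-dec}, we may assume
$\phi,\psi \in F^3$. Let $a$ and $b$ be cycles of codimension $3$ representing their classes in $\gr^3$.
Applying Proposition~\ref{proposition-leading} to $X$ and to $Y$, we find that $\Delta_X - b \circ a$ and
$\Delta_Y - a \circ b$ are decomposable.

As $\Delta_Y - \pi_Y$ is decomposable, so is $\Delta_X - b \circ \pi_Y \circ a$. Therefore~\eqref{eq-kill}
gives
\begin{equation*}
(\pi_X \circ b \circ \pi_Y) \circ (\pi_Y \circ a \circ \pi_X) = \pi_X .
\end{equation*}
By symmetry, the composition in the other order is $\pi_Y$. So $\fn(X) \cong \fn(Y)$. On zero-cycles
$\pi_X$ acts by $z \mapsto z - \deg(z)x_0$, with image $A_0(X_k)$, which gives the second claim.

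Finally, the zeroth Hochschild homology of $X$ has dimension $2 + 2r$. So a derived equivalence
preserves $r$, and the last claim follows from~\eqref{eq-motive}.
\end{proof}

For the decomposition of the diagonal, no assumption on the Fourier--Mukai partner is needed.

\begin{corollary}
\label{corollary-invariance}
Let $X$ and $Y$ be derived equivalent threefolds. If $X$ has universally trivial $\CH_0$, then so does $Y$.
\end{corollary}

\begin{proof}
By Corollary~\ref{corollary-transfer}, it suffices to check that $Y$ satisfies $(*)$. We know that $X$
satisfies~$(*)$ and that $H^3(X)$ is torsion free. By Popa and Schnell~\cite{PS}, $b_1(Y) = b_1(X) = 0$.

For torsion we use topological K-theory, a derived invariant, as in~\cite{Add}. On a threefold the
Atiyah--Hirzebruch spectral sequence degenerates, so $K^1_{\mathrm{top}}$ has a filtration with subgroup
$H^5 \cong H_1$ and further quotients $H^3$ and $H^1$. Thus
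$K^1_{\mathrm{top}}(X) \cong K^1_{\mathrm{top}}(Y)$ is torsion free, and $H_1(Y,\bZ) = 0$.

Let $\cE_y \in \Db(X)$ be the image of the skyscraper sheaf $\cO_y$, and set
$e_y = [\cE_y] - [\cE_{y_0}]$. Since $\Pic(X)$ is discrete, $e_y \in F^2K(X)$. Its class in
$\gr^2K(X) = \CH^2(X)$ is $-c_2(e_y)$. These classes form an algebraic family of homologically trivial
cycles, so their Abel--Jacobi images define a morphism $Y \to J^3(X)$. It is constant because
$b_1(Y) = 0$. By Theorem~\ref{theorem-BS}\eqref{BS-trivial}, $e_y$ lies in $F^3K(X) \cong \bZ$, and since
its Euler characteristic vanishes, $e_y = 0$. Hence $[\cO_y] = [\cO_{y_0}]$ in $K(Y)$ for all~$y$. So
$A_0(Y)$ lies in the kernel of $\rho^3$ and is killed by $2$. Being divisible, it is zero.
\end{proof}

\begin{example}
A very general quartic double solid does not have universally trivial~$\CH_0$, by~\cite{Voi15}. By
Corollary~\ref{corollary-transfer}, its Kuznetsov component is not admissible in the derived category of
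any stably rational threefold, and has no semiorthogonal decomposition into pieces which are.
\end{example}

\section{Applications}
\label{section-applications}

We conclude with two classes of fourfolds to which Theorem~\ref{theorem-criterion} applies.

\subsection{Fourfolds of K3 type}

\begin{theorem}
\label{theorem-K3}
Let $X$ be a rationally connected fourfold with $H^3(X) = 0$, let $\cK$ be a Kuznetsov component of $X$,
and let $S$ be a surface.
\begin{enumerate}
\item \label{K3-untwisted}
If $\cK \simeq \Db(S)$, then $X$ has universally trivial $\CH_0$, and there is an algebraic
correspondence inducing an isomorphism $\CH_1(X)_{\mathrm{hom}} \cong A_0(S)$.
\item \label{K3-twisted}
If $\cK \simeq \Db(S,\alpha)$ with $\alpha$ of order $m$, then $A_0(X_k)[1/m] = 0$ for every field
extension~$k/\bC$.
\end{enumerate}
\end{theorem}

\begin{proof}
The statements on zero-cycles of $X$ follow from Lemma~\ref{lemma-sod} and
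Theorem~\ref{theorem-criterion}, where we embed each exceptional component in $\Db(\bP^2)$.

In case~\eqref{K3-untwisted}, the equivalence gives classes $\phi \in K(X \times S)$ and
$\psi \in K(S \times X)$ which are mutually inverse modulo decomposable classes. By
Lemma~\ref{lemma-range} we may assume they lie in~$F^3$. Let $a$ and $b$ be cycles representing their
classes in $\gr^3$. By Proposition~\ref{proposition-leading}, $\Delta_X - b \circ a$ is decomposable. The
class $[\cO_{\Delta_S}] - \phi \circ \psi$ lies in $\Dec \cap F^2$. By the first part of
Lemma~\ref{lemma-strict} and the bijectivity of $\rho^2$, the cycle $\Delta_S - a \circ b$ is decomposable
too. Hence $a_*$ and $b_*$ are mutually inverse maps between $\CH^3(X)_{\mathrm{hom}}$ and
$\CH^2(S)_{\mathrm{hom}} = A_0(S)$.
\end{proof}

A Gushel--Mukai fourfold $X$ is Fano and has $H^3(X) = 0$~\cite{DK}. Its derived category consists of
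$\cK(X)$ and four exceptional vector bundles~\cite{KP}. So Theorem~\ref{theorem-K3} applies to it.

\begin{corollary}
\label{corollary-GM}
A Gushel--Mukai fourfold with a Hodge-theoretically associated K3 surface, in the sense of~\cite{DIM},
has universally trivial $\CH_0$.
\end{corollary}

\begin{proof}
By~\cite{Per}, the lattice of Hodge classes in the Mukai lattice of $\cK(X)$ contains a hyperbolic plane.
By~\cite{PPZ}, this condition is equivalent to the existence of a K3 surface $S$ with
$\cK(X) \simeq \Db(S)$.
\end{proof}

\subsection{Full exceptional collections}

\begin{theorem}
\label{theorem-exceptional}
For a fourfold $X$ with a full exceptional collection, the following are equivalent:
\begin{enumerate}
\item \label{exc-Br} $\Br(X) = 0$;
\item \label{exc-motive} the integral motive $\fh(X)$ is of Lefschetz type;
\item \label{exc-CH} $X$ has universally trivial $\CH_0$.
\end{enumerate}
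\end{theorem}

\begin{proof}
The group $K(X)$ is finitely generated, so the divisible group $A_0(X)$ lies in the kernel of~$\rho^4$.
It is then killed by $6$, hence zero. Moreover, $h^{p,q}(X) = 0$ for $p \ne q$, and $\Pic(X) = H^2(X)$ is
torsion free; see for instance~\cite[Lemma 2.1]{LZZ}. So $X$ satisfies $(*)$, and $\Br(X) = H^3(X)$.

If~\eqref{exc-Br} holds, then $X$ satisfies $(*_4)$. The class $[\cO_{\Delta_X}]$ is decomposable, so
Proposition~\ref{proposition-leading}, applied to the empty family, shows that $\Delta_X$ is decomposable.
Thus $\fh(X)$ is a direct summand of a motive of Lefschetz type. Such motives form a category equivalent
to that of finitely generated graded free abelian groups, so~\eqref{exc-motive} follows.

If~\eqref{exc-motive} holds, then the Chow groups of $X$ do not change under field extension, which
gives~\eqref{exc-CH}. Finally, \eqref{exc-CH} implies~\eqref{exc-Br} for any variety.
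\end{proof}

\begin{remark}
By~\cite[Theorem 1.4]{LZZ}, there are fourfolds with a full exceptional collection for which these
conditions fail. Theorem~\ref{theorem-exceptional} shows that on a fourfold with a full exceptional
collection, torsion anywhere in the integral cohomology or Chow groups forces torsion in $H^3$.
\end{remark}

\end{document}
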